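\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Infinitely many positive solutions]{Infinitely many positive solutions for nonlinear Schr\"odinger equations without symmetry, smallness or nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem
\[
\Delta u-V(x)u+f(u)=0,\quad u>0\ \text{ in }\R^N,\quad u\in H^1(\R^N),
\]
where $N\ge2$ and $f$ is a continuous nonlinearity of Berestycki--Lions type. The potential has no symmetry and may be of any size. It tends to $1$, satisfies $V\le 1+o(|x|^{-1}\log|x|)$, and decreases at a subexponential rate on a sequence of annuli. Under any of several standard conditions that bound solutions by their energy, we prove that there are infinitely many positive solutions. Nothing is assumed about the positive solutions of the limit equation: they may be degenerate, and need not be unique or isolated. For these potentials this removes both the smallness and the nondegeneracy hypotheses of Ao and Wei. It also establishes the differentiable form of the Wei--Yan conjecture for general nonlinearities.
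\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of positive bound states of a nonlinear Schr\"odinger equation whose potential has no symmetry. Our aim is a multiplicity theorem that needs no small parameter and no classification of the solutions of the limit equation.

\subsection{Non-symmetric potentials and general nonlinearities}

The problem is
\begin{equation}\label{P}
\left\{\begin{array}{l}
\Delta u-V(x)u+f(u)=0\ \text{ in }\R^N,\\
u>0\ \text{ in }\R^N,\quad u\in H^1(\R^N),
\end{array}\right.
\end{equation}
where $N\ge2$ and $V(x)\to1$ as $|x|\to\infty$. Its solutions are the profiles of standing waves. The associated limit equation is
\begin{equation}\label{Pinf}
\Delta w-w+f(w)=0,\quad w>0,\quad w\in H^1(\R^N).
\end{equation}

Suppose first that $f(u)=u^p$ is subcritical. If $V\le1$, concentration-compactness \cite{L} gives a least energy solution. If $V\ge1$ and $V\not\equiv1$, there is none. For rapidly decaying $V-1$, Bahri--Li \cite{BLi} and Bahri--Lions \cite{BaL} found a solution at a higher level, using the uniqueness of $w$ \cite{K}.

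In the semiclassical regime, Kang and Wei \cite{KW} constructed solutions with any given number of spikes. Byeon--Jeanjean \cite{BJ} and Byeon--Tanaka \cite{BT} showed that spikes and clusters of spikes exist without uniqueness or nondegeneracy of $w$. In these results the number of spikes is chosen before the small parameter, so they do not give infinitely many solutions of one equation.

Such a result was obtained for periodic $V$ by Coti Zelati and Rabinowitz \cite{CR}. Wei and Yan \cite{WY} obtained one for $f(u)=u^p$ and radial potentials satisfying
\begin{equation}\label{WY}
V(x)=1+\frac{a}{|x|^m}+O\Big(\frac1{|x|^{m+\sigma}}\Big),\qquad a>0,\ m>1,\ \sigma>0,
\end{equation}
and conjectured that the radial symmetry is superfluous.

Two kinds of results followed. Cerami, Passaseo and Solimini \cite{CPS} treated slowly decaying potentials for which $V-1$ is small. Ao and Wei \cite{AW} extended this to every $f\in C^{1+\sigma}$ for which \eqref{Pinf} has a nondegenerate solution; see \cite{LWZ} for the logarithmic equation. Results without smallness concern $f(u)=u^p$. For $N=2$ they are due to del Pino--Wei--Yao \cite{DWY}, under \eqref{WY} with $m\min\{1,\frac{p-1}2\}>2$ and $\sigma>2$, and to Devillanova--Solimini \cite{DS}. He, Liu, Wang and Wu \cite{HLWW} recently extended \cite{DWY} to $N\ge3$. Molle and Passaseo \cite{MP} treated, in all dimensions, potentials whose oscillation on large spheres is exponentially small.

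All of these works on non-symmetric potentials rely on the uniqueness or the nondegeneracy of $w$. For general $f$ neither is available. Uniqueness already fails for certain sums of two subcritical powers \cite{DPG}, and degenerate examples are recalled in \cite{AW}. Then there is no reduction to the positions of the spikes, and the levels at which compactness fails are unknown. Our purpose is to show that infinitely many positive solutions exist nevertheless.

Let $F(s)=\int_0^sf$. We assume the following.
\begin{itemize}
\item[$(f_1)$] $f$ is continuous, $f(s)=0$ for $s\le0$, $f(s)=o(s)$ as $s\to0$, and $f(s)=o(s^p)$ as $s\to\infty$, for some $p>1$ with $(N-2)p<N+2$.
\item[$(f_2)$] $F(\zeta)>\zeta^2/2$ for some $\zeta>0$.
\end{itemize}
Condition $(f_2)$ is necessary for \eqref{Pinf} to have a solution, and under $(f_1)$ it is sufficient \cite{BeL,BGK}. The energy functionals of \eqref{P} and \eqref{Pinf} are
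\[
J(u)=\frac12\int(|\nabla u|^2+Vu^2)-\int F(u),\qquad I(u)=\frac12\int(|\nabla u|^2+u^2)-\int F(u).
\]
We denote by $E_0>0$ the least energy of a solution of \eqref{Pinf}.

Writing $\partial_r$ for the radial derivative, our assumptions on $V$ are these.
\begin{itemize}
\item[(H1)] $V$ is continuous, $V_0:=\inf V>0$, $V(x)\to1$ as $|x|\to\infty$, and
\[
(V(x)-1)_+=o\big(|x|^{-1}\log|x|\big).
\]
\item[(H2)] There are $R_n\to\infty$, $\eta_n\to0$ and $C_0\ge1$ such that on each annulus $\{R_n\le|x|\le2R_n\}$ the function $V$ is $C^1$ and
\[
\partial_rV\le-e^{-\eta_nR_n},\qquad|\nabla V|\le C_0|\partial_rV|.
\]
\item[(H3)] At least one of the following holds:
\begin{itemize}
\item[(a)] $V\in C^1(\R^N)$ and $x\cdot\nabla V\le0$ in $\R^N$;
\item[(b)] $V\in C^1(\R^N)$, $x\cdot\nabla V\le0$ for large $|x|$, and either $\liminf_{s\to\infty}f(s)/s>1$ or $\limsup_{s\to\infty}f(s)/s<V_0$;
\item[(c)] $sf(s)\ge\theta F(s)$ for all $s>0$ and some $\theta>2$.
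\end{itemize}
\end{itemize}
The annuli in (H2) may be arbitrarily sparse. Condition (H3) serves only to bound solutions in terms of their energy. In case (a) it puts no further restriction on $f$, and in case (c) none on $V$.

Our main result is the following.

\begin{theorem}\label{main}
Let $N\ge2$, and assume $(f_1)$--$(f_2)$ and {\rm(H1)--(H3)}. Then \eqref{P} has infinitely many positive solutions. More precisely, for every sufficiently large $k$ which is a power of $2$ there is a solution $u_k$, and
\[
J(u_k)=kE_0+o(1)\quad\text{as }k\to\infty.
\]
\end{theorem}

The hypotheses are immediate in the following case.

\begin{corollary}\label{cor}
Let $f$ satisfy $(f_1)$--$(f_2)$ and $\liminf_{s\to\infty}f(s)/s>1$. Let $V\in C^1(\R^N)$ be positive, with
\[
V(x)=1+\frac{a(x/|x|)}{|x|^m}+R(x),\qquad|R|+|x||\nabla R|=o(|x|^{-m}),
\]
where $a\in C^1(S^{N-1})$ is positive and $m\ge1$. Then \eqref{P} has infinitely many positive solutions.
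\end{corollary}

The growth condition can be dropped if $f(T)\le0$ for some $T>\zeta$. Indeed, one replaces $f(s)$ by $f(\min\{s,T\})$, and all solutions then satisfy $u\le T$. This covers the cubic--quintic model.

Theorem \ref{main} does not contain the theorem of \cite{AW}, where small potentials may decay exponentially or arbitrarily slowly. It does not cover \eqref{WY} when the remainder is controlled only in $C^0$. We also do not determine the number of peaks of $u_k$.

\subsection{Sketch of the proof of Theorem \ref{main}}

We place $k$ spikes on a circle around a fixed axis and let the circle vary. Rings come from \cite{WY,DS}, and the use of many mutually attracting spikes to lower the energy goes back to \cite{BC}. By (H1), the whole family has energy at most $kE_0+o(1)$.

We then construct a dual family on which the energy is at least $kE_0-o(1)$. It is parametrized by a binary tree of spheres, as in the Borsuk--Ulam arguments of \cite{G,KHA,BZ}. When $k$ is a power of $2$, the two families link modulo $2$. This gives a min-max level within $o(1)$ of $kE_0$.

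The main difficulty is compactness at this level, which may well be a sum of energies of solutions of \eqref{Pinf}. We subtract from $J$ an artificial term $\lambda P$, which lowers by a definite amount the energy of any spike beyond one of the annuli in (H2). The two estimates above do not depend on $\lambda$. Hence the min-max level is almost constant in $\lambda$, and its derivative is small for some $\lambda$. The monotonicity method of Struwe \cite{S} and Jeanjean \cite{J} then gives a Palais--Smale sequence along which $P$ is small. No spike can escape to infinity along it, whatever its profile.

It remains to exclude spikes at the edge of the region where $P$ acts. There the potential and the artificial term both push outwards, and a local Pohozaev identity gives a contradiction. This use of (H2) follows Cerami, Devillanova and Solimini \cite{CDS}, who imposed the opposite monotonicity in their work on sign-changing solutions.

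Section \ref{s1} collects preliminary estimates. The two families are constructed in Sections \ref{s2} and \ref{s3}, the min-max procedure is carried out in Section \ref{s4}, and the proof is completed in Section \ref{s5}.

We write $\|\cdot\|$ for the norm of $H^1=H^1(\R^N)$. Constants $c,C>0$ depend only on $N$, $f$ and $V$, unless we say otherwise. Note that $V_0\le1$.

\section{Infinitely many solutions and the proof of Theorem \ref{main}}

\subsection{The limit problem and an auxiliary functional}\label{s1}

By \cite{BeL,BGK}, there is a solution $w$ of \eqref{Pinf} with $I(w)=E_0$, and every nonzero critical point of $I$ has energy at least $E_0$. We use two results of Jeanjean and Tanaka \cite{JT}. Every path from $0$ to $\{I<0\}$ meets $\{I\ge E_0\}$; and there is such a path, made of functions $a\,w(\cdot/b)$, on which $I\le E_0$. These results are stated for odd $f$, and apply here because $I(u)\ge I(u_+)$.

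Let $\mathcal A_-$ be the component of $\{I<E_0\}$ containing $0$, and let $\mathcal A_+=\{I<E_0\}\setminus\mathcal A_-$. Both sets are open and translation invariant, and $\{I<0\}\subset\mathcal A_+$. Put
\[
\ell(u)=\dist(u,\mathcal A_-)-\dist(u,\mathcal A_+).
\]
This function is Lipschitz and translation invariant, $\pm\ell>0$ on $\mathcal A_\pm$, and
\begin{equation}\label{ell}
\ell(u)=0\ \Longrightarrow\ I(u)\ge E_0.
\end{equation}
Discarding a short initial piece of the path above, we obtain $w_t=a(t)w(\cdot/b(t))$, $t\in[-1,1]$, with $a,b$ continuous and positive, such that
\[
I(w_t)\le E_0,\qquad w_{\pm1}\in\mathcal A_\pm.
\]
By the comparison principle and Harnack's inequality, there is $M\ge1$ with
\begin{equation}\label{tails}
M^{-1}e^{-M|x|}\le w_t(x)\le Me^{-|x|/M}.
\end{equation}
Fix $\kappa>0$ so small that
\[
w_t\ge2\kappa\ \text{ on }B_1\text{ for all }t,\qquad|f(s)|+2s^p\le\frac{V_0}2s\ \text{ for }0\le s\le2\kappa.
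\]

Let $L=R_n/4\ge2$, so that the inequalities in (H2) hold for $4L\le|x|\le8L$. Let $\psi$ be smooth, radial and nondecreasing, with $\psi=0$ on $B_{5L}$ and $\psi=1$ outside $B_{6L}$. For $\mu\in(0,1]$ and $\lambda\in[\frac12,1]$ define
\[
G(x,s)=\frac{\psi(x)(s-\kappa)_+^{p+1}+\mu s_+^{p+1}}{p+1},\qquad P(u)=\int G(x,u),\qquad J_\lambda=J-\lambda P.
\]
With $g=\partial_sG$ we have
\begin{equation}\label{growth}
|f(s)|+g(x,s)\le\Big(\frac{V_0}2+C(s-\kappa)_+^{p-1}\Big)s_+.
\end{equation}

Let $u\neq0$ be a critical point of $J_\lambda$, and write $C_u$ for constants that may depend in addition on a bound for $\|u\|$. Testing with $u_-$ gives $u\ge0$. By elliptic regularity, $u\in W^{2,q}_{\rm loc}$ for all $q<\infty$ and $\|u\|_{C^{1,1/2}(\R^N)}\le C_u$. Hence the set $K=\{u\ge\kappa\}$ satisfies
\begin{equation}\label{cover}
\int_{B_1(\xi)}u^2\ge\frac1{C_u}\ \text{ for }\xi\in K,\qquad K\text{ is covered by at most }C_u\text{ unit balls}.
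\end{equation}
Outside $K$ we have $-\Delta u+\frac{V_0}2u\le0$ and $|\Delta u|\le Cu$. Comparison on balls and interior estimates give $\alpha=\alpha(N,V_0)>0$ with
\begin{equation}\label{decay}
u(x)+|\nabla u(x)|\le C_ue^{-\alpha\dist(x,K)}.
\end{equation}

\begin{lemma}\label{bound}
If $J_\lambda'(u)=0$, $J_\lambda(u)\le E$ and $P(u)\le1$, then $\|u\|\le C(E)$, where $C(E)$ does not depend on $L,\mu,\lambda$. The critical points of $I$ at level $E_0$ also form a bounded set.
\end{lemma}

\begin{proof}
In case (c), $F(s)\ge cs^\theta$ for $s\ge\zeta$, so $\theta\le p+1$ and $sg\ge\theta G$. Then
\[
\theta E\ge\theta J_\lambda(u)-J_\lambda'(u)u\ge(\tfrac\theta2-1)V_0\|u\|^2.
\]

In cases (a) and (b) we use the Pohozaev identity, which is justified by \eqref{decay} and the sign of $x\cdot\nabla V$ at infinity. Since $x\cdot\nabla_xG\ge0$, it gives
\begin{equation}\label{poh}
\int|\nabla u|^2=NJ_\lambda(u)+\frac12\int(x\cdot\nabla V)u^2-\lambda\int x\cdot\nabla_xG(x,u)\le NE+C\int_{B_R}u^2
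\end{equation}
for a fixed $R$. The last term is absent in case (a).

Suppose that $\liminf f(s)/s>\Lambda>1$. Since $V\to1$, the first Dirichlet eigenvalue $\nu$ of $-\Delta+V$ on a large ball containing $B_{2R}$ is less than $\Lambda$. Let $\phi>0$ be its eigenfunction. Green's formula gives $\int f(u)\phi\le\nu\int u\phi$. As $f(s)\ge\Lambda s-C$, we get $\int_{B_R}u\le C$. Hence $\int_{B_R}u^2\le\delta\int|\nabla u|^2+C_\delta$ for every $\delta>0$.

Suppose instead that $f(s)\le(V_0-c)s$ for $s\ge T\ge\kappa$. Testing with $(u-T)_+$ gives $c\int u(u-T)_+\le(p+1)P(u)$, so $\int_{B_R}u^2\le C$.

In every case \eqref{poh} yields $\int|\nabla u|^2\le C(E)$. Now test the equation with $\min\{u,(\kappa-u)_+\}$ and use \eqref{growth}. We obtain
\[
\int_{\{u\le\kappa/2\}}u^2\le C\int|\nabla u|^2\le C(E).
\]
In particular $\{\kappa/4<u<\kappa/2\}$ has bounded measure. The Sobolev inequality in $W^{1,1}$, applied to $\min\{(u-\kappa/4)_+,\kappa/4\}$, gives
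\[
|\{u\ge\kappa/2\}|^{\frac{N-1}N}\le C\int_{\{\kappa/4<u<\kappa/2\}}|\nabla u|\le C(E).
\]
The Faber--Krahn inequality then bounds $\int(u-\kappa/2)_+^2$, and the first claim follows. The second is case (a) with $V\equiv1$ and $G=0$.
\end{proof}

Fix $C_1$ such that all the $w_t$, and all critical points of $I$ at level $E_0$, have norm at most $C_1-1$. We use the barycenter
\[
\beta(v)=\int\frac{x}{\sqrt{1+|x|^2}}\,v^2\,dx.
\]
The next lemma is the only stability property of ground states that we need.

\begin{lemma}\label{conc}
For every $r>0$ there is $D_0\ge1$ with the following property. If
\[
\|v\|\le C_1,\quad\ell(v)=0,\quad\beta(v)=0,\quad I(v)\le E_0+1/D_0,
\]
then $\|v\|<C_1$, $\|v\|_{H^1(\{|x|>D_0\})}<r$ and $\|v\|_{L^2(B_{D_0})}>1/D_0$.
\end{lemma}

\begin{proof}
Let $v_n$ satisfy the hypotheses with $D_0=n$. Then $I(v_n)\to E_0$ by \eqref{ell}. It is enough to show that a subsequence converges in $H^1$ to a critical point of $I$.

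For each $\delta>0$, $f$ is within $\delta(|s|+|s|^p)$ of a Lipschitz function vanishing at $0$. Hence $I'$ is uniformly continuous on bounded sets.

We claim that $I'(v_n)\to0$. If not, along a subsequence there are $\sigma,\tau>0$ and unit vectors $h_n$ with $I'(v)h_n\le-\sigma$ whenever $\|v-v_n\|\le2\tau$. Then $I(v_n+s_nh_n)<E_0$ for some $s_n\to0$. Since $\ell(v_n)=0$, there are $a_n^\pm\in\mathcal A_\pm$ with $\|a_n^\pm-v_n\|\to0$. The segments from $a_n^\pm$ to $a_n^\pm+\tau h_n$ lie in $\{I<E_0\}$. On the segment joining their two endpoints, $I\le E_0-\sigma\tau+o(1)$. So $a_n^-$ and $a_n^+$ lie in the same component of $\{I<E_0\}$, a contradiction.

We now use the splitting of bounded Palais--Smale sequences of $I$ (\cite{L}; for continuous $f$ see \cite{JL}). Along a subsequence, $v_n$ is, up to $o(1)$ in $H^1$, a finite sum of translates of nonzero critical points, and $\lim I(v_n)$ is the sum of their energies. Each energy is at least $E_0$, so $v_n=v(\cdot-x_n)+o(1)$ for a single critical point $v$. If $|x_n|\to\infty$, then $|\beta(v_n)|\to\int v^2>0$, which is impossible. Thus $(x_n)$ is bounded.
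\end{proof}

\subsection{Rings of spikes: the upper estimate}\label{s2}

Write $x=(x',x'')\in\R^2\times\R^{N-2}$. By a \emph{circle} we mean a set $\{|x'|=\rho,\ x''=z\}$ with $\rho>0$. Consider the unordered sets
\[
\q=\{(Q_1,t_1),\dots,(Q_k,t_k)\},
\]
where the $Q_i$ are distinct points of a common circle and $t_i\in\R$. They form a manifold of dimension $2k+N-1$.

Fix $d\ge2$ such that $w_t\le\kappa$ outside $B_{d/2}$ for all $t$. Our configuration space is the relatively compact open subset
\[
\Lambda_k=\{\q:\ |Q_i-Q_l|>d\text{ for }i\ne l,\ \ |t_i|<1,\ \ |Q_i|<7L\}.
\]
We define a continuous map $U:\overline\Lambda_k\to H^1$ by
\[
U(\q)=\max_{1\le i\le k}v_i,\qquad v_i=w_{t_i}(\cdot-Q_i).
\]
Taking the maximum instead of the sum displays the attraction between spikes with no structural condition on $f$.

\begin{lemma}\label{upper}
There are $\sigma_0>0$ and $0<\eps_k\to0$, independent of $L,\mu,\lambda$, such that for large $k$
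\[
J_\lambda(U)\le kE_0+\eps_k\ \text{ on }\overline\Lambda_k,\qquad J_\lambda(U)\le kE_0+\eps_k-\sigma_0\ \text{ on }\partial\Lambda_k.
\]
\end{lemma}

\begin{proof}
Partition $\R^N$ into measurable sets $\Omega_i$ with $U=v_i$ on $\Omega_i$. Then
\[
J(U)=\sum_i\Big(J(v_i)-\int_{\R^N\setminus\Omega_i}\big[\tfrac12|\nabla v_i|^2+\tfrac12Vv_i^2-F(v_i)\big]\Big).
\]
At a point outside $\Omega_i$ we have $v_i=\min\{v_i,v_l\}\le\kappa$ for some $l\ne i$. There the integrand is at least $V_0v_i^2/4$. For $l\ne i$ we have $v_i\le\kappa<v_l$ on $B_1(Q_l)$, so this ball lies outside $\Omega_i$. Let $d_i=\min_{l\ne i}|Q_i-Q_l|$, and let $\rho$ be the radius of the circle. By \eqref{tails},
\[
J(U)\le\sum_iI(w_{t_i})+k\Theta(\rho)-2c_1\sum_ie^{-2Md_i}
\]
for some $c_1>0$, where
\[
\Theta(\rho)=\sup_{|Q|\ge\rho,\ |t|\le1}\frac12\int(V-1)_+\,w_t(\cdot-Q)^2.
\]
The function $\Theta$ is nonincreasing, and $\Theta(\rho)=o(\rho^{-1}\log\rho)$ by (H1) and \eqref{tails}.

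We have $kd\le\sum d_i\le2\pi\rho$. Jensen's inequality therefore gives $\sum e^{-2Md_i}\ge ke^{-4\pi M\rho/k}$. Put $\rho_k=k\log k/(8\pi M)$. If $\rho\le\rho_k$, then
\[
k\Theta(\rho)-c_1\sum_ie^{-2Md_i}\le k\Theta(kd/2\pi)-c_1\sqrt k=o(\log k)-c_1\sqrt k<0
\]
for large $k$. If $\rho\ge\rho_k$, the same quantity is at most $k\Theta(\rho_k)=o(1)$. Hence, for some $0<\eps_k\to0$,
\[
J_\lambda(U)\le\sum_iI(w_{t_i})+\eps_k-c_1\sum_ie^{-2Md_i}-\tfrac12P(U).
\]
This proves the first inequality.

On $\partial\Lambda_k$, either some $|t_i|=1$, or some $d_i=d$, or $|Q_1|=7L$. In the last case $\psi=1$ and $U\ge2\kappa$ on $B_1(Q_1)$, so $P(U)\ge c$. In each case we gain a fixed positive amount.
\end{proof}

\subsection{A dual family: the lower estimate}\label{s3}

From now on $k=2^j$. Consider the complete binary tree of depth $j$, and use its $k$ leaves as indices $i$. Let $\mathcal T\cong(S^{N-1})^{k-1}$ be the set of families $\omega=(\omega_v)$ of unit vectors, indexed by the vertices other than the root, such that siblings carry opposite vectors. Define
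\[
z_i(\omega)=\sum_v4^{\,j-|v|}\omega_v,
\]
where $|v|$ is the depth and $v$ runs over the path from the root (excluded) to $i$ (included). If the paths to $i$ and $l$ first differ at depth $h$, then
\[
|z_i-z_l|\ge2\cdot4^{j-h}-\tfrac23\cdot4^{j-h}\ge\tfrac43.
\]

The automorphism group $\Sigma$ of the tree has order $2^{k-1}$. It acts on $\mathcal T$ by $(\pi\omega)_{\pi v}=\omega_v$, and $z_{\pi i}(\pi\omega)=z_i(\omega)$. The action is free because the $z_i$ are distinct.

The formula for $z_i$ is linear in $\omega$, and makes sense for vectors of any length with opposite siblings. The mean of all the $z_i$ is $0$. Their mean over the leaves below a vertex is the part of the sum ending at that vertex. Consequently, for such families,
\begin{equation}\label{inj}
\text{if all the }z_i(\omega)\text{ are equal, then }\omega=0.
\end{equation}

Let $D\ge k$ be large. For $(s,y)\in\R\times\R^{N-1}$ put
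\[
\Psi(s,y)=\Big((\rho_0+y^1)\cos\frac s{\rho_0},\ (\rho_0+y^1)\sin\frac s{\rho_0},\ y^2,\dots,y^{N-1}\Big),
\]
and set $Y_i(\omega)=\Psi(6Dz_i(\omega))$. As $\rho_0\to\infty$, the map $\Psi-\Psi(0)$ tends in $C^1_{\rm loc}$ to a linear isometry. Given $k$ and $D$, we choose $\rho_0$ so large that $\Psi$ is a diffeomorphism on a ball containing all the points $6Dz_i(\omega)$, and
\[
|Y_i-Y_l|\ge7D\ \ (i\ne l),\qquad|V-1|\le k^{-2}\ \text{ on }B_{2D}(Y_i).
\]
In this chart the circles are the lines $y=\text{const}$. We then take $L$ so large that all the balls $B_{2D}(Y_i(\omega))$ lie in $B_{5L}$, and we take $\mu\le k^{-2}$.

Let $\vartheta:\R^N\to[0,\frac\pi2]$ be smooth, equal to $0$ on $B_D$ and to $\frac\pi2$ outside $B_{2D}$, with $|\nabla\vartheta|\le C/D$. Put
\[
\chi_i=\cos\vartheta(\cdot-Y_i),\qquad\chi_0=\prod_i\sin\vartheta(\cdot-Y_i),
\]
so that $\chi_0^2+\sum_i\chi_i^2=1$. For $(u,\omega)\in H^1\times\mathcal T$ define
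\[
u_i=(\chi_iu)(\cdot+Y_i),\qquad u_0=\chi_0u,\qquad\Phi(u,\omega)=\big(\ell(u_i),\beta(u_i)\big)_i\in(\R^{1+N})^k.
\]
The map $\Phi$ is continuous and $\Sigma$-equivariant, where $\Sigma$ permutes the $k$ factors of the target. Let $\mathcal C$ be the closed set of pairs $(u,\omega)$ with
\begin{equation}\label{side}
\|u_0\|\le r,\qquad\|u_i\|\le C_1,\qquad\|u_i\|_{H^1(\{|x|>D\})}\le r\quad\text{for all }i.
\end{equation}
Let $\mathcal O$ be the open set where all these inequalities are strict. Both sets are $\Sigma$-invariant.

\begin{lemma}\label{lower}
There are $r,\sigma_1>0$ and $D_0\ge1$, independent of $k$, such that the following holds for large $k$, after enlarging $\eps_k\to0$ if necessary. Let $(u,\omega)\in\mathcal C$ and $\Phi(u,\omega)=0$. Then
\[
J_\lambda(u)\ge kE_0-\eps_k.
\]
If also $J_\lambda(u)\le kE_0+\sigma_1$, then $(u,\omega)\in\mathcal O$ and $\|u\|_{L^2(B_{D_0}(Y_i))}>1/D_0$ for all $i$.
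\end{lemma}

\begin{proof}
We first estimate $J_\lambda$ on $\mathcal C$, assuming $r\le1$. There $\int u^2\le Ck$, so the IMS localization formula gives
\[
\int(|\nabla u|^2+Vu^2)\ge\sum_i\|u_i\|^2+V_0\|u_0\|^2-Ck(D^{-2}+k^{-2}).
\]
Let $\tilde F=F+\lambda G$, so that $|\partial_s\tilde F|\le\frac{V_0}8|s|+C|s|^p$. On $B_{2D}(Y_i)$ we have $1-\chi_i\le\chi_0^2$, and outside these balls $\chi_0=1$. Hence
\[
\Big|\tilde F(x,u)-\sum_i\tilde F(x,\chi_iu)\Big|\le u_0^2\Big(\frac{V_0}8+C|u|^{p-1}\Big)\quad\text{in }\R^N.
\]
On the annulus $A_i=B_{2D}(Y_i)\setminus B_D(Y_i)$ we have $|u|\le|u_0|+|\chi_iu|$. The annuli are disjoint, and their Sobolev constants are bounded independently of $D\ge1$. By H\"older's inequality and \eqref{side},
\[
\int u_0^2|u|^{p-1}\le C\|u_0\|^{p+1}+C\sum_ir^{p-1}\|u_0\|^2_{H^1(A_i)}\le Cr^{p-1}\|u_0\|^2.
\]
Also $\int G(x,\chi_iu)\le C\mu$, since $\psi=0$ on $B_{2D}(Y_i)$. We fix $r$ small, independently of $k$ and $D$, and obtain
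\begin{equation}\label{split}
J_\lambda(u)\ge\sum_iI(u_i)+\frac{V_0}4\|u_0\|^2-\frac Ck\quad\text{on }\mathcal C.
\end{equation}
Enlarge $\eps_k$ so that it exceeds this last error $C/k$. If $\Phi(u,\omega)=0$, then $I(u_i)\ge E_0$ by \eqref{ell}. This proves the first claim.

Let $D_0$ be given by Lemma \ref{conc}, and set $\sigma_1=\frac12\min\{1/D_0,\,V_0r^2/4\}$. Take $k\ge D_0$ so large that $\eps_k<\sigma_1$. If $J_\lambda(u)\le kE_0+\sigma_1$, then \eqref{split} gives
\[
\sum_i\big(I(u_i)-E_0\big)+\frac{V_0}4\|u_0\|^2<2\sigma_1,
\]
and all terms on the left are nonnegative. Thus $\|u_0\|<r$, and Lemma \ref{conc} applies to each $u_i$.
\end{proof}

\subsection{The auxiliary problem: a min-max procedure}\label{s4}

Take $k$ so large that $\eps_k<\sigma_1$ and $2\eps_k<\sigma_0$. Let $\Gamma_\lambda$ be the set of maps $\gamma^1$, where $\gamma^s:\overline\Lambda_k\to H^1$, $0\le s\le1$, is a homotopy with
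\[
\gamma^0=U,\qquad\gamma^s=U\ \text{ on }\partial\Lambda_k,\qquad J_\lambda(\gamma^s)\le kE_0+\sigma_1.
\]
Define
\[
c(\lambda)=\inf_{\gamma\in\Gamma_\lambda}\ \max_{\overline\Lambda_k}J_\lambda(\gamma).
\]
As $\lambda$ increases, $J_\lambda$ decreases and $\Gamma_\lambda$ grows. Hence $c$ is nonincreasing.

\begin{proposition}\label{link}
If $k=2^j$ is large and $D$ is large in terms of $k$, then
\[
kE_0-\eps_k\le c(\lambda)\le kE_0+\eps_k\quad\text{for all }\lambda\in[\tfrac12,1].
\]
\end{proposition}

\begin{proof}
The upper bound holds because $U\in\Gamma_\lambda$. For the lower bound we count zeros modulo $2$ (see \cite[Chapter 5]{H}). A continuous section with compact zero set, of a vector bundle whose rank equals the dimension of the base, has a well defined number of zeros modulo $2$. This number is unchanged by restriction to an open neighborhood of the zero set, and by homotopies with compact zero set.

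\medskip
\noindent{\bf Step 1: Homotopy invariance.} Let $\gamma^s$ be as in the definition of $\Gamma_\lambda$. The equivariant map $(\q,\omega)\mapsto\Phi(\gamma^s(\q),\omega)$ is a section of a bundle of rank $(N+1)k$ over $\Lambda_k\times(\mathcal T/\Sigma)$. The base has dimension
\[
(2k+N-1)+(N-1)(k-1)=(N+1)k.
\]
We restrict the section to the open set where $(\gamma^s(\q),\omega)\in\mathcal O$.

The set of $(s,\q,\omega)\in[0,1]\times\overline\Lambda_k\times\mathcal T$ such that $(\gamma^s(\q),\omega)$ is a zero of $\Phi$ in $\mathcal C$ is compact. By Lemma \ref{lower}, all these zeros lie in $\mathcal O$. By Lemmas \ref{upper} and \ref{lower}, none has $\q\in\partial\Lambda_k$. So the number of zeros modulo $2$ does not depend on $s$. If it is odd, then $\gamma^1$ passes through a zero, and Lemma \ref{lower} gives the lower bound. It remains to compute this number for $\gamma^0=U$.

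\medskip
\noindent{\bf Step 2: Reduction to a model.} Let $\mathcal B\subset\Lambda_k\times\mathcal T$ be the open set where each ball $B_{D/2}(Y_i)$ contains a point of $\q$. Each ball then contains exactly one, which we label $(Q_i,t_i)$.

At a zero in $\mathcal O$ we have $\|U\|_{L^2(B_{D_0}(Y_i))}>1/D_0$. By \eqref{tails}, some point of $\q$ lies within a fixed distance of $Y_i$. Thus all these zeros lie in $\mathcal B$ when $D$ is large.

Let $u=U(\q)$ with $(\q,\omega)\in\overline{\mathcal B}$. For fixed $k$ and $D\to\infty$ we have, uniformly and in $H^1$,
\begin{equation}\label{approx}
u_i=w_{t_i}\big(\cdot-(Q_i-Y_i)\big)+o(1),\qquad u_0=o(1).
\end{equation}
Indeed, the set $\{w_t\}$ is compact in $H^1$, so its tails are uniformly small, and $U=v_i$ on $B_{cD}(Q_i)$ by \eqref{tails}. It follows that $(U(\q),\omega)\in\mathcal O$ throughout $\mathcal B$. We may therefore count the zeros in $\mathcal B$.

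On $\partial\mathcal B$, either some $t_i=\pm1$ or some $|Q_i-Y_i|=D/2$. In the first case \eqref{approx} gives $t_i\,\ell(u_i)>0$. In the second it gives
\[
\beta(u_i)\cdot\frac{Q_i-Y_i}{|Q_i-Y_i|}=\int w_{t_i}^2+o(1)>0.
\]
Hence the linear homotopy from $\Phi(U(\q),\omega)$ to the equivariant map
\[
\Phi_0(\q,\omega)=\big(t_i,\ Q_i-Y_i(\omega)\big)_i
\]
has no zero on $\partial\mathcal B$.

\medskip
\noindent{\bf Step 3: The model has one zero.} At a zero of $\Phi_0$, all the $Y_i$ lie on one circle. This means that the $z_i(\omega)$ have the same last $N-1$ coordinates. Applying \eqref{inj} to these coordinates, we find that $\omega_v=\pm e_1$ for every $v$. There are $2^{k-1}$ such $\omega$, and they form one $\Sigma$-orbit. Each determines exactly one zero, given by $Q_i=Y_i(\omega)$ and $t_i=0$.

Near such a zero write $Q_i=\Psi(s_i,y)$. A vector in the kernel of $d\Phi_0$ satisfies
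\[
\dot t_i=0,\qquad(\dot s_i,\dot y)=6Dz_i(\dot\omega),\qquad\dot\omega_v\perp e_1.
\]
Thus $\dot s_i=0$ and all the $z_i(\dot\omega)$ are equal. By \eqref{inj}, $\dot\omega=0$, and then $\dot y=0$. So $\Phi_0$ has exactly one zero in $\mathcal B/\Sigma$, and this zero is transversal.
\end{proof}

We next record why smallness of $P$ gives compactness. Let $0\le\varphi\le1$ be Lipschitz and vanish on $B_{6L}$, and suppose that $P(u)\le9\eps_k$. Since $\psi=1$ on the support of $\varphi$, the inequalities of H\"older and Sobolev give
\[
\int(u-\kappa)_+^{p-1}(\varphi u)^2\le C\eps_k^{\frac{p-1}{p+1}}\|\varphi u\|^2.
\]
Together with \eqref{growth} this shows that, for $k$ large independently of $L,\mu,\lambda$ and $u$,
\begin{equation}\label{ext}
\frac{V_0}4\|\varphi u\|^2\le J_\lambda'(u)(\varphi^2u)+\int|\nabla\varphi|^2u^2.
\end{equation}

\begin{proposition}\label{crit}
Let $k=2^j$ be large. For all large $L=R_n/4$ and all $\mu\in(0,k^{-2}]$, there are $\lambda\in(\frac12,1)$ and a critical point $u$ of $J_\lambda$ with
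\[
|J_\lambda(u)-kE_0|\le\eps_k,\qquad P(u)\le8\eps_k.
\]
\end{proposition}

\begin{proof}
The monotone function $c$ varies by at most $2\eps_k$ on $[\frac12,1]$. So it is differentiable at some $\lambda\in(\frac12,1)$ with $|c'(\lambda)|\le5\eps_k$. For small $\delta>0$ choose $\gamma\in\Gamma_{\lambda-\delta}\subset\Gamma_\lambda$ with
\[
\max J_\lambda(\gamma)\le\max J_{\lambda-\delta}(\gamma)\le c(\lambda)+7\eps_k\delta.
\]
If $u$ lies in the image of $\gamma$ and $J_\lambda(u)\ge c(\lambda)-\eps_k\delta$, then
\[
P(u)=\frac{J_{\lambda-\delta}(u)-J_\lambda(u)}\delta\le8\eps_k.
\]
Thus $u$ belongs to $S=\{P\le8\eps_k,\ J_\lambda\le c(\lambda)+1\}$. This set is bounded in $H^1$, because $P$ controls $\mu\int u_+^{p+1}$ and $F(s)\le\frac{V_0}4s^2+Cs_+^{p+1}$.

We claim that some $u$ satisfies
\begin{equation}\label{PS}
\dist(u,S)\le2\sqrt\delta,\qquad|J_\lambda(u)-c(\lambda)|\le14\eps_k\delta,\qquad\|J_\lambda'(u)\|<56\eps_k\sqrt\delta.
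\end{equation}
If not, the quantitative deformation lemma \cite[Lemma 2.3]{W} gives a deformation along which $J_\lambda$ does not increase, which fixes $\{J_\lambda<c(\lambda)-14\eps_k\delta\}$, and which carries $S\cap\{J_\lambda\le c(\lambda)+7\eps_k\delta\}$ into $\{J_\lambda\le c(\lambda)-7\eps_k\delta\}$. For small $\delta$ it fixes $U(\partial\Lambda_k)$, since $2\eps_k<\sigma_0$. It therefore takes $\gamma$ to an element of $\Gamma_\lambda$ whose maximum is below $c(\lambda)$, which is impossible.

Letting $\delta\to0$ in \eqref{PS}, we obtain a bounded Palais--Smale sequence $(u^h)$ at level $c(\lambda)$, with $\limsup P(u^h)\le8\eps_k$. For $R\ge6L$, apply \eqref{ext} with $\varphi=0$ on $B_R$, $\varphi=1$ outside $B_{2R}$ and $|\nabla\varphi|\le2/R$. We get
\[
\limsup_{h\to\infty}\|u^h\|^2_{H^1(\{|x|>2R\})}\le CR^{-2}\sup_h\|u^h\|^2.
\]
By Rellich's theorem, a subsequence converges in $L^2\cap L^{p+1}$. The nonlinear terms then converge in $H^{-1}$, so the subsequence converges in $H^1$. Its limit is the required critical point.
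\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s5}

Fix a large $k=2^j$, and let $u=u_{L,\mu}$ be given by Proposition \ref{crit}. Then $u\ne0$, and Lemma \ref{bound} bounds $\|u\|$ independently of $L$ and $\mu$. In this section constants may depend on $k$, but not on $L$ or $\mu$. In particular \eqref{cover} and \eqref{decay} hold uniformly. We claim that, for $L=R_n/4$ large enough and every $\mu\in(0,k^{-2}]$,
\begin{equation}\label{inside}
K=\{u\ge\kappa\}\subset B_{5L}.
\end{equation}

Apply \eqref{ext} with $\varphi=0$ on $B_{6L}$, $\varphi=1$ outside $B_{7L-1}$ and $|\nabla\varphi|\le C/L$. This gives $\|\varphi u\|\le C/L$. By \eqref{cover}, $K\subset B_{7L}$ when $L$ is large.

Suppose now that $\xi\in K$ and $5L\le|\xi|\le7L$. Put $e=\xi/|\xi|$. If $|x-\xi|\le L/C_0$, then $4L\le|x|\le8L$ and $\big|\frac x{|x|}-e\big|\le\frac2{5C_0}$. On this ball (H2) and the monotonicity of $\psi$ give
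\[
\partial_eV\le\tfrac12\partial_rV\le-\tfrac12e^{-4\eta_nL},\qquad\partial_e\psi\ge0.
\]
The set $K$ is covered by a bounded number of unit balls. So for large $L$ there is $s\in[\frac L{2C_0},\frac L{C_0}]$ with $\dist(\partial B_s(\xi),K)\ge cL$.

Multiply the equation $-\Delta u+Vu=f(u)+\lambda g(x,u)$ by $\partial_eu$ and integrate over $B_s(\xi)$. We obtain
\begin{multline*}
-\frac12\int_{B_s(\xi)}\partial_eV\,u^2+\frac\lambda{p+1}\int_{B_s(\xi)}\partial_e\psi\,(u-\kappa)_+^{p+1}\\
=\int_{\partial B_s(\xi)}\Big[\partial_\nu u\,\partial_eu-\Big(\frac{|\nabla u|^2+Vu^2}2-F(u)-\lambda G(x,u)\Big)e\cdot\nu\Big],
\end{multline*}
where $\nu$ is the outer normal. Both terms on the left are nonnegative, and by \eqref{cover} the first is at least $ce^{-4\eta_nL}$. By \eqref{decay}, the right side is at most $CL^{N-1}e^{-cL}$. Since $\eta_n\to0$, this is impossible for large $n$, and \eqref{inside} follows.

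Fix such an $L$. By \eqref{inside}, $\psi\,(u-\kappa)_+\equiv0$, so
\[
-\Delta u+Vu=f(u)+\lambda\mu u^p.
\]
By \eqref{decay}, $u+|\nabla u|\le Ce^{-\alpha(|x|-5L)_+}$ uniformly in $\mu$, and $u$ is bounded in $C^{1,1/2}$. Along a sequence $\mu\to0$, the functions $u_{L,\mu}$ therefore converge in $H^1$ to a nonnegative critical point $u_k$ of $J$, with
\[
|J(u_k)-kE_0|\le\eps_k.
\]
In particular $u_k\ne0$. Since $u_k$ is bounded, $|f(u_k)|\le Cu_k$, and the strong maximum principle gives $u_k>0$. Thus $u_k$ solves \eqref{P}. As $k=2^j\to\infty$ we have $\eps_k\to0$ and $J(u_k)\to\infty$, which completes the proof. \qed

\end{document}
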